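\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ex}{ex}

\title{Embedding Profinite Groups in Poincar\'e Duality Groups}
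\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closed subgroups of finitely presented profinite Poincar\'e duality groups: they are exactly the countably based profinite groups of finite cohomological dimension. A group of dimension $m\geq 2$ embeds in one of dimension $2m+1$ that has duality at all primes and is of type $\FP$ over $\Zh$. We also show that every closed oriented smooth manifold of dimension at least five has the cohomology of a profinite Poincar\'e duality group.

The groups are limits of fundamental groups along towers of homology equivalent manifolds. The towers are built using homotopy symmetric powers, the plus construction and surgery.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how large the class of profinite groups with Poincar\'e duality is. We use the strongest form of the notion, in which duality holds at all primes at once. Call a profinite group $\Gamma$ a \emph{Poincar\'e duality group of dimension $n$} if $H^i(\Gamma,V)$ is finite for all $i$ and all finite modules $V$ (condition (FF)), and there is a homomorphism $H^n(\Gamma,\Q/\Z)\to\Q/\Z$ for which the cup-product pairings
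\[
H^i(\Gamma,V)\times H^{n-i}(\Gamma,V^*)\longrightarrow \Q/\Z,\qquad V^*=\Hom(V,\Q/\Z),
\]
are perfect for all integers $i$. Then $H^i(\Gamma,V)\cong H_{n-i}(\Gamma,V)$. By passage to inverse limits, $\Gamma$ is a duality group in the sense of Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman \cite{CGMW} over every commutative profinite ring $\Lambda$, with dualising module $\Lambda$.

A closed subgroup of a finitely generated Poincar\'e duality group is countably based and has finite cohomological dimension. We prove that there is no other restriction, even if the ambient group must be finitely presented and of type $\FP$. We also prove that the cohomology of any closed oriented manifold of dimension at least five is the cohomology of a Poincar\'e duality group.

\subsection{Background}
Duality for profinite groups goes back to Serre, Tate and Verdier \cite{Ser}, and was developed by Pletch \cite{Ple} and by Symonds and Weigel \cite{SW}. The recent work \cite{CGMW} settles the recognition problem over all coefficient rings: under condition (FF), a group of finite cohomological dimension has duality precisely when it is Cohen--Macaulay.

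That criterion does not say how many such groups exist. The classical examples are Demushkin groups and torsion-free compact $p$-adic Lie groups \cite{Laz}, which have duality at one prime, together with completions of good discrete duality groups and extensions of these. The two new duality groups in \cite[Section 6.1]{CGMW} have dimension one.

For discrete groups the corresponding question is approached through embedding theorems. Davis's reflection trick embeds any group with a finite classifying space in the fundamental group of a closed aspherical manifold \cite[Chapter 11]{Dav}. Sapir combined this with an aspherical version of Higman's theorem \cite{Hig} to embed every finitely generated group with a recursive aspherical presentation \cite{Sap}. Higher versions of Higman's theorem have been obtained recently \cite{BM,OAI}. They apply to groups with torsion, and so they concern finiteness in each degree rather than finite dimension.

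These arguments rest on finite complexes and on finite words in the generators, and a profinite group need not admit a description of that kind. Lubotzky and Wilson showed that every countably based profinite group embeds in a two-generator one \cite{LW}. To our knowledge it was not known that such a group of finite cohomological dimension embeds in a group of type $\FP$, even without asking for duality.

\subsection{Framework}

\subsubsection{Towers of manifolds}
We never construct an aspherical manifold. Instead we construct a tower
\[
M_0\longleftarrow M_1\longleftarrow M_2\longleftarrow\cdots
\]
of closed $n$-manifolds in which each map is an isomorphism on homology with all local coefficients from its target. We arrange that every class of positive degree with finite coefficients dies on a finite cover of a later stage. The group $\Gamma=\varprojlim\widehat{\pi_1M_j}$ then has the cohomology of the tower and inherits its duality. In the main case all the $\pi_1M_j$ are finite.

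\subsubsection{Killing a class}
A class $\alpha$ on $M$ is killed by a fibration $P\to M$ with Eilenberg--Mac\,Lane fibre, but this changes the homology. We use a fibrewise homotopy symmetric power of $P$ instead. The class still dies on a finite cover, and the fibre becomes acyclic as the power grows. This plays the role of the Kan--Thurston construction \cite{KT}, with finite groups in place of infinite acyclic ones. Homology surgery, in the form studied by Cappell and Shaneson \cite{CS} and by Hausmann and Vogel \cite{HV}, turns the result back into a manifold.

\subsubsection{Finiteness properties}
Recall that $\Gamma$ is of type $\FP$ over $\Zh$ if the trivial module $\Zh$ has a finite resolution by finitely generated projective $\Zh\llbracket\Gamma\rrbracket$-modules. For a group of finite cohomological dimension, this amounts to a bound on $\dim H^i(\Gamma,S)/\dim S$ over all simple modules $S$. Each stage of the tower introduces new simple modules. We bound their cohomology in degree $i<n/2$ using only the bounds in degrees strictly below $i$, so that the constants do not grow along the tower.

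\subsection{Main results}
Throughout, $\cd G=\sup_p\cd_pG$. Manifolds are smooth, connected and oriented, and they are closed unless they are bordisms.

\begin{thmA}[Embedding]\label{thmA}
Let $G$ be a countably based profinite group with $\cd G\leq m$, where $m\geq2$. For every $n\geq 2m+1$, the group $G$ is a closed subgroup of a Poincar\'e duality group of dimension $n$ that is finitely presented and of type $\FP$ over $\Zh$.
\end{thmA}

The cohomology of the ambient group can be prescribed independently of $G$.

\begin{thmA}[Realisation]\label{thmB}
Let $M$ be a manifold of dimension $n\geq5$, and let $G$ be a countably based profinite group with $2\cd G+1\leq n$. There is a Poincar\'e duality group $\Gamma$ of dimension $n$ with the following properties.
\begin{enumerate}
\item There are a surjection $\Gamma\to\widehat{\pi_1M}$ and isomorphisms
\[H^\bullet(\Gamma,V)\cong H^\bullet(M;V),\]
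natural in the finite $\pi_1M$-module $V$ and compatible with cup products.
\item $G$ is a closed subgroup of $\Gamma$.
\item If $n$ is odd and $\pi_1M$ is finite, then $\Gamma$ is finitely presented and of type $\FP$ over $\Zh$.
\end{enumerate}
\end{thmA}

\begin{corA}\label{corC}
For a profinite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is countably based and $\cd G<\infty$.
\item $G$ embeds in a finitely generated profinite group of type $\FP$ over $\Zh$.
\item $G$ embeds in a finitely presented Poincar\'e duality group.
\end{enumerate}
\end{corA}

The construction uses non-abelian finite simple groups in an essential way. We do not decide whether $\Gamma$ can be taken to be pro-$p$ (with duality at $p$) when $G$ is pro-$p$, nor whether the bound $2m+1$ is optimal.

\subsubsection{Proof sketch of the main theorems}
Theorem~\ref{thmA} comes from Theorem~\ref{thmB} with $M$ a sphere. For Theorem~\ref{thmB} we build a tower over $M$, killing one class at each step. Along the tower we carry the $m$-skeleta of the classifying spaces of larger and larger finite quotients of $G$. The hypothesis $\cd G\leq m$ makes the class being killed vanish on the universal cover of such a skeleton. The skeleton then lifts to a symmetric power, with its fundamental group acting by the regular representation. In the limit these lifts embed $G$ in $\Gamma$.

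\subsection{Section summary}
Section~\ref{sec:towers} passes from towers to profinite groups. Section~\ref{sec:kill} kills one class while lifting a finite quotient of $G$. Section~\ref{sec:fin} controls generators and Betti numbers, and Section~\ref{sec:surgery} contains the surgery. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} gives examples.

\section{Towers of manifolds}\label{sec:towers}

This section fixes terminology and gives the criterion by which we recognise duality groups.

\subsection{Acyclic maps}
Spaces are connected and have the homotopy type of CW complexes. A space has \emph{finite type} if it is equivalent to a complex with finite skeleta. A map is \emph{$r$-connected} if its relative homotopy groups vanish in degrees at most $r$.

A map $f\colon E\to M$ is \emph{acyclic} if its homotopy fibre has the integral homology of a point. Equivalently, $f$ is an isomorphism on homology with coefficients in $\Z[\pi_1M]$. It is then an isomorphism on homology and cohomology with any local coefficients from $M$, and on generalised (co)homology. Moreover $\pi_1f$ is onto with perfect kernel. Acyclic maps are closed under composition and homotopy pullback. See \cite{HH} for these facts.

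We write $Z\to Z^+$ for the plus construction with respect to the maximal perfect subgroup of $\pi_1Z$. It is acyclic, and it can be applied functorially to the fibres of a fibration \cite[Chapter 1]{DF}.

\begin{definition}
An acyclic fibration is \emph{small} if all homotopy groups of its fibre are finite.
\end{definition}

A space with finite homotopy groups has finite type. Hence, if $E\to M$ is a small acyclic fibration over a finite complex, then $E$ has finite type and the kernel of $\pi_1E\to\pi_1M$ is a finite perfect group.

\subsection{Passing to the limit}

\begin{proposition}\label{prop:limit}
Let $M_0\leftarrow M_1\leftarrow\cdots$ be acyclic maps of $n$-manifolds. Suppose that every class in $H^i(M_j;V)$, with $i\geq2$ and $V$ a finite $\pi_1M_j$-module, vanishes on a finite cover of $M_l$ for some $l\geq j$. Put $\Gamma=\varprojlim\widehat{\pi_1M_j}$. Then
\[H^\bullet(\Gamma,V)\cong H^\bullet(M_j;V)\]
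for all finite $\pi_1M_j$-modules $V$, naturally and compatibly with cup products. In particular, $\Gamma$ is a Poincar\'e duality group of dimension $n$.
\end{proposition}

\begin{proof}
The maps on fundamental groups are onto, so every finite $\Gamma$-module $V$ is a $\pi_1M_j$-module for large $j$. The groups $h^i(V)=\varinjlim_jH^i(M_j;V)$ form a $\delta$-functor, and the transition maps in this limit are isomorphisms. The classifying maps $M_j\to B(\Gamma/U)$, for $U$ open normal and $j$ large, give a multiplicative morphism of $\delta$-functors $H^\bullet(\Gamma,-)\to h^\bullet$. It is bijective in degree zero.

A class of degree one always vanishes on a finite cover. So the hypothesis and Shapiro's lemma show that each element of $h^i(V)$ with $i\geq1$ is killed by the embedding $V\to\operatorname{Coind}_U^\Gamma V$ for some open subgroup $U$. The same holds for each element of $H^i(\Gamma,V)$. By dimension shifting, the morphism is bijective in every degree.

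Orient the $M_j$ so that the maps have degree one. Evaluation on the fundamental classes defines $H^n(\Gamma,\Q/\Z)\to\Q/\Z$. Condition (FF) and perfectness of the pairings now follow from the same properties of the $M_j$.
\end{proof}

\section{Killing a cohomology class}\label{sec:kill}

The aim of this section is Proposition~\ref{prop:kill}, which kills a class on a finite cover without changing homology. We then show that the finite quotients of $G$ satisfy its hypothesis.

\subsection{Homotopy symmetric powers}
For a space $F$, let $\Sym^rF=(F^r)_{h\Sy_r}$ be the homotopy orbit space of the symmetric group. Repeating each coordinate $b$ times defines a map $\Sym^rF\to\Sym^{rb}F$. With $Z=\Sym^rF$, this map factors through the diagonal $Z\to\Sym^bZ$.

\begin{lemma}\label{lem:sym}
Suppose that $F$ has finite homotopy groups, and let $r$ run through the numbers $r_0\cdot t!$ for a fixed $r_0\geq1$. Then the mapping telescope of the spaces $\Sym^rF$ is acyclic.
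\end{lemma}

\begin{proof}
Each $\Sym^rF$ has finite homotopy groups and so is rationally acyclic. It remains to consider $\F_p$-coefficients for each prime $p$.

Let $Z$ have finite type. The restriction map $H^\bullet((Z^p)_{hC_p})\to H^\bullet(Z)^{\otimes p}$ lands in the $C_p$-invariants. These are spanned by elements $x^{\otimes p}$ with $x$ homogeneous, and by sums over free orbits. On the diagonal, the former restrict to $x^p$ and the latter to zero. Thus the image of $H^\bullet((Z^p)_{hC_p})\to H^\bullet(Z)$ is spanned by $p$th powers of homogeneous classes.

Iterate the construction $s$ times. The image in $H^\bullet(Z)$ is then concentrated in degrees divisible by $p^s$. If $p^s$ divides $b$, the diagonal $Z\to\Sym^bZ$ factors through this iterate, so it is zero on homology in degrees $0<i<p^s$. Hence each homology class of positive degree dies further along the telescope.
\end{proof}

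\subsection{The basic acyclic fibration}
Call a map $X\to Y$ \emph{faithful} if $\pi_1X$ is finite and $\pi_1X\to\widehat{\pi_1Y}$ is injective.

\begin{proposition}\label{prop:kill}
Let $M$ be a finite complex and let $\alpha\in H^i(M;V)$, with $i\geq2$ and $V$ a finite $\pi_1M$-module. Let $\varphi\colon X\to M$ be a map from a finite complex with finite fundamental group, and suppose that $\alpha$ vanishes on the universal cover $\widetilde X$. Then there is a small acyclic fibration $E\to M$ such that
\begin{enumerate}
\item $\alpha$ vanishes on a finite cover of $E$;
\item $\varphi$ lifts to a faithful map $X\to E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P\to M$ be the fibration with fibre $F=K(V,i-1)$ classified by $\alpha$. A map to $M$ lifts to $P$ exactly when it pulls $\alpha$ back to zero. Let $P^r_M$ be the $r$-fold fibre product over $M$ and put $E_r=(P^r_M)_{h\Sy_r}$. This fibres over $M$ with fibre $\Sym^rF$. Its $\Sy_r$-cover maps to $P$ over $M$, so $\alpha$ vanishes on that cover.

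Put $Q=\pi_1X$ and $r_0=|Q|$, and choose a lift $\widetilde\varphi\colon\widetilde X\to P$. The map
\[
\widetilde X\to P^{r_0}_M,\qquad x\mapsto\big(\widetilde\varphi(g^{-1}x)\big)_{g\in Q},
\]
is equivariant for the regular representation $Q\to\Sy_{r_0}$. It gives a lift $X\to E_{r_0}$ of $\varphi$, and hence lifts $\varphi_r\colon X\to E_r$ for $r=r_0\cdot t!$. Each composite $Q\to\pi_1E_r\to\Sy_r$ is injective.

Now apply the fibrewise plus construction, obtaining $E_r\to E_r^+\to M$. Since $\pi_1F$ is abelian, the commutator subgroup of $\pi_1F\wr\Sy_r$ is perfect for $r\geq5$. So $(\Sym^rF)^+$ has abelian fundamental group. The telescope of these spaces is acyclic by Lemma~\ref{lem:sym} and has abelian fundamental group, so it is contractible. The telescope of the $E_r^+$ therefore maps to $M$ by a homotopy equivalence.

As $M$ is a finite complex, a homotopy inverse factors through some $s\colon M\to E_r^+$. The maps $s\varphi$ and $\varphi_r$ from $X$ to $E_r^+$ both lift $\varphi$, so they become homotopic in the telescope. As $X$ is finite, we may increase $r$ so that they are homotopic in $E_r^+$.

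Let $E\to M$ be the homotopy pullback of $E_r\to E_r^+$ along $s$. Its fibre is the homotopy fibre of $\Sym^rF\to(\Sym^rF)^+$, which is acyclic. The space $(\Sym^rF)^+$ has finite fundamental group, and its universal cover has finite homology in positive degrees. Its homotopy groups are thus finite by Serre's theorem, and $E\to M$ is small.

The map $E\to E_r$ commutes up to homotopy with the projections to $M$, which gives (1). The homotopy between $s\varphi$ and $\varphi_r$ defines a map $X\to E$ lifting both $\varphi$ and $\varphi_r$, which gives (2).
\end{proof}

\subsection{Skeleta of finite quotients}
Let $G$ be countably based with $\cd G\leq m$, where $m\geq2$. Write $G=\varprojlim_tG_t$ for a sequence of finite quotients starting with $G_0=1$. Let $X_t$ be the $m$-skeleton of the bar construction $BG_t$. It is a finite complex with fundamental group $G_t$. The following is the only place where the cohomological dimension of $G$ is used.

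\begin{lemma}\label{lem:skeleta}
Let $\alpha\in H^i(X_t;V)$, with $i\geq2$ and $V$ a finite $G_t$-module. There are $t'>t$ and a map $\rho\colon X_{t'}\to X_t$, inducing the projection $G_{t'}\to G_t$, such that $\rho^*\alpha$ vanishes on $\widetilde X_{t'}$.
\end{lemma}

\begin{proof}
The universal covers are $(m-1)$-connected and of dimension at most $m$, so we may assume $i=m$. Let $e$ be the exponent of $V$ and put $\Theta=\pi_m(X_t)=H_m(\widetilde X_t)$. The attaching maps of the $(m+1)$-cells of $BG_t$ define a cocycle $c\in C^{m+1}(G_t,\Theta)$. Since $H^{m+1}(G,\Theta/e\Theta)=0$, for large $t'$ there is $u\in C^m(G_{t'},\Theta)$ such that $\operatorname{inf}(c)-\delta u$ takes values in $e\Theta$.

Alter the natural map $X_{t'}\to X_t$ on the $m$-cells by the cochain $-u$, and call the result $\rho$. It sends the attaching maps of the $(m+1)$-cells of $BG_{t'}$ into $e\Theta$. These generate $H_m(\widetilde X_{t'})$ as a module. So $\rho^*\alpha$ is zero in $H^m(\widetilde X_{t'};V)=\Hom(H_m(\widetilde X_{t'}),V)$.
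\end{proof}

\section{Finiteness conditions}\label{sec:fin}

Proposition~\ref{prop:kill} gives no control on the size of $E$. In this section we enlarge $E$ so that its fundamental group has few generators and its new simple modules have little homology. This is needed only for part (3) of Theorem~\ref{thmB}.

\subsection{Normalised Betti numbers}
Let $Y$ be a space of finite type with finite fundamental group. For a non-zero finite $\F_p[\pi_1Y]$-module $S$, put
\[
b_i(Y;S)=\frac{\dim H_i(Y;S)}{\dim S},\qquad \beta_i(Y)=\sup_Sb_i(Y;S).
\]
The supremum is over the simple modules at all primes, and it is at most the number of $i$-cells. By induction on length, $b_i(Y;S)\leq\beta_i(Y)$ also when $S$ is not simple.

\begin{lemma}\label{lem:sl2}
Let $L=\mathrm{SL}_2(\F_q)$ with $q\geq5$ prime, and let $p$ be any prime.
\begin{enumerate}
\item For $H\leq L$ and a finite $\F_p[H]$-module $W$, we have $\dim H_i(H,W)\leq2\dim W$ for all $i$.
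\item The loop space $\Omega(BL^+)$ is simply connected, and $\dim H_i(\Omega(BL^+);\F_p)\leq3^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Sylow subgroups of $H$ are cyclic or generalised quaternion. They have free resolutions of rank at most two in each degree, and (1) follows by transfer. They also have trivial Schur multipliers, so $H_2(L,\Z)=0$. As $L$ is perfect, $BL^+$ is $2$-connected. By (1) and the cobar spectral sequence, the Poincar\'e series of its loop space is bounded coefficientwise by $(1-2x-2x^2-\cdots)^{-1}=(1-x)/(1-3x)$.
\end{proof}

\subsection{A wreath product construction}

\begin{proposition}\label{prop:dilute}
Let $M$ be a finite complex whose fundamental group $\pi$ is finite and generated by $d\geq3$ elements. Let $E\to M$ be a small acyclic fibration and let $n\geq1$. There is a small acyclic fibration $E'\to M$ with the following properties.
\begin{enumerate}
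\item There is a $\pi_1$-injective map $E\to E'$ over $M$, and a finite cover of $E'$ maps to $E$ over $M$.
\item $\pi_1E'$ is generated by $d$ elements.
\item If $S$ is a simple $\pi_1E'$-module not inflated from $\pi$, then
\[b_i(E';S)\leq3^{i+1}\sum_{a<i}\beta_a(M)\qquad\text{for }i\leq n.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be the fibre of $E\to M$, and let $L=\mathrm{SL}_2(\F_q)$ for a large prime $q$. Let $Y$ be the fibre product over $M$ of copies of $E$ indexed by $L$, on which $L$ acts by translating the indices. Let $B$ be the acyclic homotopy fibre of $BL\to BL^+$. By Lemma~\ref{lem:sl2}, $\pi_1B=L$. Put
\[E'=(Y\times\widetilde B)/L.\]
The fibre of $E'\to M$ is an $A^L$-bundle over $B$, so it is acyclic with finite homotopy groups. There are fibrations
\begin{equation}\label{eq:fib}
\Omega(BL^+)\to E'\to Y_{hL}\qquad\text{and}\qquad A^L\to Y_{hL}\to M\times BL.
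\end{equation}
The first is pulled back from the simply connected space $BL^+$, so its monodromy on homology is trivial. With a base point on the diagonal, $\pi_1E'=\pi_1Y\rtimes L$. Let $D$ be the image of $(\pi_1A)^L$ in this group. It is normal, with quotient $\pi\times L$.

\textbf{(1)} Use the diagonal $E\to Y\to E'$ and a projection $Y\times\widetilde B\to E$.

\textbf{(2)} We adapt the sparse support argument of Neumann and Neumann \cite{NN}. Lift generators of $\pi$ to $x_1,\dots,x_d\in\pi_1E$. Embedded diagonally, they commute with $L$. Let $u,v\in L$ be the two elementary matrices, which have order $q$ and generate $L$. List the elements of $\pi_1A$ as $k_1,\dots,k_r$, and take $q$ larger than $|\pi_1E|$ and $2^{r+2}$.

Identify $\langle u\rangle\subseteq L$ with $\Z/q$. Let $w\in(\pi_1A)^L$ have the value $k_a$ at $2^a$ for $1\leq a\leq r$, and the value $1$ elsewhere. Write $w[s]$ for its translate by $s\in\Z/q$, and use the same symbols for images in $D$. Consider
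\[H=\langle x_1u,\ x_2v,\ x_3w,\ x_4,\dots,x_d\rangle.\]
Taking powers shows that $H$ contains $x_1$, $x_2$ and $L$. Comparing conjugates of $x_3w$ by powers of $u$, we see that $H$ contains every $w[s]^{-1}w[s']$. For $a\neq a'$, the supports of
\[w[2^r]^{-1}w[-2^a]\qquad\text{and}\qquad w[2^{r+1}]^{-1}w[-2^{a'}]\]
meet only in $0$. Their commutator is therefore $[k_a,k_{a'}]$, placed in that one coordinate. Since $\pi_1A$ is perfect and $L$ is transitive on the coordinates, $H$ contains $D$. Hence $H=\pi_1E'$.

\textbf{(3)} For $i=0$ both sides vanish, so let $i\geq1$. The first fibration in \eqref{eq:fib} and Lemma~\ref{lem:sl2} give
\begin{equation}\label{eq:loop}
b_i(E';S)\leq\sum_{l\leq i}3^{i-l}\,b_l(Y_{hL};S).
\end{equation}

Suppose first that $D$ acts trivially on $S$. Then $S$ is a simple $(\pi\times L)$-module on which $L$ acts non-trivially, so $H_0(L,S)=0$. The second fibration in \eqref{eq:fib} is acyclic. By the spectral sequence with terms $H_a(M;H_c(L,S))$,
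\[b_l(Y_{hL};S)=b_l(M\times BL;S)\leq2\sum_{a<l}\beta_a(M).\]
Substituting in \eqref{eq:loop} gives the required bound.

Suppose now that $D$ acts non-trivially. By Clifford's theorem, $S$ is a semisimple $(\pi_1A)^L$-module without fixed vectors. Write $S=\bigoplus_TS_T$ over the non-empty subsets $T\subseteq L$, where $S_T$ is the sum of the simple submodules on which exactly the factors indexed by $T$ act non-trivially. As $A$ is acyclic,
\[H_c(A^L;S_T)=H_c(A^T;S_T).\]
This group vanishes for $c<|T|$. Indeed, after extending scalars $S_T$ is a sum of external tensor products of non-trivial simple modules, each with $H_0=0$, and the K\"unneth formula applies.

For $c\leq n$, the module $W=H_c(A^L;S)$ thus has dimension at most $C\dim S$, where $C$ bounds the number of cells of dimension at most $n$ in $A,A^2,\dots,A^n$. The group $L$ permutes the summands of $W$ as it permutes the sets $T$. The stabiliser of a contributing set has order at most $|T|\leq n$. Shapiro's lemma and Lemma~\ref{lem:sl2} give
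\[\dim H_a(L,W)\leq\frac{2n}{|L|}\dim W\qquad\text{for all }a.\]
By the second fibration in \eqref{eq:fib}, $b_l(Y_{hL};S)\leq C'/|L|$ for $l\leq n$, with $C'$ depending only on $A$, $M$ and $n$. For large $q$, the right-hand side of \eqref{eq:loop} is then at most $1=\beta_0(M)$.
\end{proof}

\section{Surgery}\label{sec:surgery}

Throughout this section $M$ is a manifold of dimension $n\geq5$ and $f\colon E\to M$ is a small acyclic fibration. We replace $E$ by a manifold, and then reduce the homology of that manifold in the middle dimension. Put $\pi=\pi_1M$ and $R=\Z[\pi_1E]$, and let $I$ be the kernel of $R\to\Z\pi$. A bar denotes the involution of $R$ that inverts group elements.

\begin{definition}
A map $g\colon N\to E$ from an $n$-manifold is a \emph{manifold model} if $g$ is $\lfloor(n-1)/2\rfloor$-connected and $fg$ is acyclic.
\end{definition}

Since $n\geq5$, a manifold model induces an isomorphism on fundamental groups.

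\subsection{Existence of manifold models}
The next result is a form of the lifting theorem of Hausmann and Vogel \cite{HV}, and we claim no originality for it. We give a proof because we need the connectivity statement.

\begin{proposition}\label{prop:model}
A manifold model exists.
\end{proposition}

\begin{proof}
Let $\nu$ be the stable normal bundle of $M$. As $f$ is acyclic, it induces an equivalence between the Thom spectra of $f^*\nu$ and $\nu$. By the Pontryagin--Thom theorem there are a normal map $g\colon N\to E$ and a normal bordism $\Phi\colon W\to M$ from $\mathrm{id}_M$ to $fg$. Since $E$ has finite type, surgery below the middle dimension \cite[Chapter 1]{Wal} makes $g$ $\lfloor n/2\rfloor$-connected, and then makes $\Phi$ $\lfloor(n+1)/2\rfloor$-connected. In this proof homology has coefficients in $\Z\pi$, and relative groups are formed with mapping cylinders.

\emph{The case $n=2k-1$.} Here $H_i(W,N)=0$ for $i<k$. The pair $(W,M)$ is $(k-1)$-connected, so by duality the cohomology of $(W,N)$ vanishes above degree $k$ for all coefficients. Hence $H_k(W,N)$ is the only non-zero homology group, and it is finitely generated and stably free \cite[Lemma 2.3]{Wal}. After taking connected sums of $W$ with copies of $S^k\times S^k$, it is free.

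Call a disc $\delta\colon(D^k,S^{k-1})\to(W,N)$ \emph{liftable} if $g\delta|_{S^{k-1}}$ bounds a disc in $E$ whose image in $M$ is homotopic to $\Phi\delta$ relative to the boundary. Consider the exact sequence
\[H_{k+1}(M,W)\to H_k(W,N)\to H_k(M,N)\to0.\]
The group $H_k(M,N)=H_k(E,N)$ is a quotient of $\pi_k(g)$, and $\pi_k(\Phi)=0$. So each of its elements is the image of a liftable disc. The group on the left is $\pi_{k+1}(\Phi)$, and its image is represented by spheres in $W$ that are null-homotopic in $M$. It follows that every element of $H_k(W,N)$ is represented by a liftable disc.

Represent a basis by liftable discs in general position. Since $\pi_1N\to\pi_1W$ is onto and $k\geq3$, their double points can be pushed across the boundary by a homotopy of pairs, as in the proof of the $\pi$-$\pi$ theorem \cite[Chapter 4]{Wal}. So we may take them to be disjointly embedded. Let $T$ be a regular neighbourhood of their union with $N$, and write $W=T\cup_{N'}W'$.

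By construction $H_\bullet(W',N')=H_\bullet(W,T)=0$, and by duality $H_\bullet(W',M)=0$. Hence $\Phi|_{N'}$ is acyclic. Liftability extends $g$ over $T$, compatibly with $\Phi$ up to homotopy. The bordism $T$ is obtained from either end by attaching $k$-handles. So $N'\to E$ is $(k-1)$-connected, and it is a manifold model.

\emph{The case $n=2k$.} The elements of $\pi_{k+1}(g)$ determine framed immersed $k$-spheres in $N$, with intersection and self-intersection forms $(\lambda,\mu)$ over $R$. We use two facts of homology surgery \cite[\S1]{CS}. First, the reduction of these forms to $\Z\pi$ is non-singular and represents the surgery obstruction of $fg$ in $L^h_{2k}(\Z\pi)$. Second, suppose that $\lambda$ and $\mu$ vanish on a finite set of elements which reduces to a basis of a Lagrangian. Then these elements are represented by disjoint framed embeddings, and surgery on them yields a $\Z\pi$-homology equivalence.

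The obstruction vanishes because of $W$. After connected sums with $S^k\times S^k$, we therefore have elements $s_1,\dots,s_r$ reducing to a basis of a Lagrangian. On these elements the forms are given by a matrix $(\psi_{ac})$ with entries in $I$. That is, $\lambda=\psi+(-1)^k\psi^*$ and $\mu(x)=\psi(x,x)$, where $\psi$ is extended sesquilinearly and is linear in the first variable.

Let $K$ be the finite perfect kernel of $\pi_1E\to\pi$, and put $y_h=h-1$ for $h\in K$. The augmentation ideal of $K$ equals its own square and generates $I$ as a left ideal. So we can write
\[y_h=\sum_{h'}A_{hh'}\,y_{h'},\qquad\psi_{ac}=\sum_hx_{ach}\,y_h,\qquad A_{hh'},\,x_{ach}\in I.\]
Add a copy of $S^k\times S^k$ for each pair $(a,h)$, with standard basis $e_{ah},f_{ah}$. Extend $\psi$ by setting $\psi(e_{ah},f_{ah})=1$ and all other new values zero. Define
\[
s'_a=s_a+\sum_h\overline{y_h}\,f_{ah}-\sum_{c,h}x_{ach}\,e_{ch},\qquad
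e'_{ah}=e_{ah}-\sum_{h'}A_{hh'}\,e_{ah'}.
\]
The two identities above give $\psi(e'_{ah},s'_c)=0$ and $\psi(s'_a,s'_c)=0$, and clearly $\psi(-,e'_{ah})=0$. Modulo $I$ the new elements are $s_a$ and $e_{ah}$, which form a basis of a Lagrangian. Surgery on them gives $N'\to E$ with $N'\to M$ acyclic. The trace is obtained from $N'$ by attaching $k$-handles, so $N'\to E$ is $(k-1)$-connected.
\end{proof}

\subsection{The middle dimension}
Now let $n=2k-1$ and let $\pi$ be finite. A manifold model $N\to E$ is an isomorphism on homology in degrees below $k-1$ and a surjection in degree $k-1$, with any coefficients. For a simple $R$-module $S$, let $Z_S$ be the kernel in degree $k-1$, and put
\begin{gather*}
\kappa(N,S)=\frac{\dim Z_S}{\dim S}=b_{k-1}(N;S)-b_{k-1}(E;S),\\
\ex(N,S)=\min\{\kappa(N,S),\kappa(N,S^*)\}.
\end{gather*}
We call $\ex(N,S)$ the \emph{excess}. It is zero if $S$ is inflated from $\pi$. We shall reduce it by surgery on a pair of linked spheres.

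\begin{lemma}\label{lem:move}
Let $g\colon N\to E$ be a manifold model with $\ex(N,S_0)\geq2$. Let $\mathcal S$ be a finite set of simple modules that is closed under duality and does not contain $S_0$. There is a manifold model $N'\to E$ for which $\kappa(N',S)-\kappa(N,S)$ equals $-2$ for $S\in\{S_0,S_0^*\}$, equals $0$ for $S\in\mathcal S$, and is at most $2$ for every $S$.
\end{lemma}

\begin{proof}
\emph{Choice of classes.} The ideal $J=I\cap\bigcap_{S\in\mathcal S}\Ann(S)$ is stable under the involution. It is comaximal with $\Ann(S_0)$ and $\Ann(S_0^*)$, because $I$ and each $\Ann(S)$ are. Regard $\K=\pi_k(g)=H_k(E,N;R)$ as a right module. The boundary map sends $\K\otimes_RS$ onto $Z_S$. Since $R/\Ann(S)$ is the full matrix ring of $S$ over the field $\End_R(S)$, the map
\[\K\to\Hom_{\End_R(S)}(S,Z_S),\qquad x\mapsto\partial(x\otimes-),\]
is onto. By the Chinese remainder theorem we can choose $x,x'\in\K J$ such that
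\begin{equation}\label{eq:inj}
S\oplus S\to H_{k-1}(N;S),\qquad(v,v')\mapsto\partial(x\otimes v+x'\otimes v'),
\end{equation}
is injective for both $S=S_0$ and $S=S_0^*$.

\emph{Choice of spheres.} Write $x=\sum z_ar_a$ and $x'=\sum z_ar'_a$, with $z_a\in\K$ and $r_a,r_a'\in J$. Represent the classes $\partial z_a\in\pi_{k-1}N$ by disjointly embedded spheres. As $fg$ is acyclic, the stable normal bundle of $N$ is pulled back from $M$. The normal bundles of the spheres are therefore stably trivial, and having rank $k$ they are trivial.

Take the boundary connected sum in $N$ of tubular neighbourhoods of these spheres and of circles generating $\pi_1N$. Its boundary is a hypersurface $\Sigma$ of dimension $2k-2\geq4$ with $\pi_1\Sigma\to\pi_1N$ onto. It contains arbitrarily many disjoint framed parallel copies of each sphere. Tube copies together along arcs in $\Sigma$, as prescribed by the $r_a$, to obtain a framed sphere $c\subset\Sigma$ representing $\partial x$. In the same way, represent $\partial x'$ by a framed sphere $c'$ in a parallel copy of $\Sigma$. Complete both framings by the normal direction of $\Sigma$.

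With coefficients in $R/J$, each of $c$ and $c'$ bounds a chain in its own copy of $\Sigma$. All linking and self-linking numbers computed with these chains vanish. Now replace $c'$ by its connected sum with a small meridian of $c$. This does not change its homotopy class. The linking matrix over $R/J$ now has zeros on the diagonal and units off it.

\emph{Effect of the surgery.} Let $T$ be the trace of surgery on $c$ and $c'$, and let $N'$ be its other end. The map $g$ extends over $T$, and $N'\to E$ is $(k-1)$-connected. For any $R$-module $U$, the homology of each of $(T,N)$ and $(T,N')$ is $U\oplus U$, in degree $k$. In particular $b_{k-1}(N';S)\leq b_{k-1}(N;S)+2$ for all $S$.

Over $R/J$, the cores of the two handles close up to cycles in $T$. Their intersection matrix is the linking matrix, which is invertible. So if $JU=0$, then $H_k(T,N;U)\to H_{k-1}(N;U)$ is zero and $H_k(T;U)\to H_k(T,N';U)$ is onto. Therefore
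\[H_i(N;U)\cong H_i(T;U)\cong H_i(N';U)\qquad\text{for }i\leq k-1.\]
This proves the claim for $S\in\mathcal S$. For $U=\Z\pi$, it shows that the degree one map $N'\to M$ has no homology kernel in degrees at most $k-1$. By duality it has none in any degree, so $N'$ is a manifold model.

Finally let $S\in\{S_0,S_0^*\}$. Injectivity of \eqref{eq:inj} gives $b_{k-1}(T;S)=b_{k-1}(N;S)-2$. The map $H_k(T;S)\to H_k(T,N';S)$ is dual to $H_k(T,N;S^*)\to H_k(T,\partial T;S^*)$. The latter is injective, because its composite with the boundary map is \eqref{eq:inj} for $S^*$. So the former is onto, and $H_{k-1}(N';S)\cong H_{k-1}(T;S)$.
\end{proof}

\begin{proposition}\label{prop:middle}
Suppose that $n=2k-1$ and that $\pi$ is finite. There is a manifold model $N\to E$ such that every simple module $S$ satisfies
\[b_{k-1}(N;S)\leq\max\{b_{k-1}(E;S),\,b_{k-1}(E;S^*)\}+4+\sum_{i<k-1}\beta_i(N).\]
\end{proposition}

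\begin{proof}
Call a prime $p$ \emph{regular} if it does not divide $|\pi_1E|$ and $H_{k-1}(\widetilde E)$ has no $p$-torsion. All but finitely many primes are regular. Fix a regular prime $p_0$.

We claim that if a model $N$ has excess less than $2$ at all simple modules of characteristic $p_0$, then it has excess less than $2$ at all but finitely many simple modules. Let $Z$ be the finitely generated kernel of $H_{k-1}(\widetilde N)\to H_{k-1}(\widetilde E)$. In a regular characteristic $p$, universal coefficients give $Z_S=Z\otimes_RS$. After extending scalars, the simple modules of characteristic $p$ are the reductions of the irreducible representations in characteristic zero, compatibly with duality. The ratio $\dim(Z\otimes_RS)/\dim S$ is at least the corresponding ratio in characteristic zero, with equality if $Z$ has no $p$-torsion. The claim follows.

Start with any model. Apply Lemma~\ref{lem:move} repeatedly in characteristic $p_0$, taking $\mathcal S$ to consist of all simple modules of that characteristic except $S_0$ and $S_0^*$. We reach a model with excess less than $2$ throughout characteristic $p_0$.

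Suppose that some $S_0$ still has excess at least $4$. Let $\mathcal S$ consist of the simple modules of characteristic $p_0$, together with those of excess at least $2$ other than $S_0$ and $S_0^*$. This set is finite by the claim. After applying Lemma~\ref{lem:move}, nothing has changed in characteristic $p_0$, and no new module has excess at least $4$. The sum of the excesses that are at least $4$ has dropped by at least $2$. After finitely many steps, every simple module has excess less than $4$.

The Euler characteristic of $N$ is zero, and $b_{n-i}(N;S)=b_i(N;S^*)$. Hence
\[\sum_{i\leq k-1}(-1)^i\big(b_i(N;S)-b_i(N;S^*)\big)=0.\]
So $b_{k-1}(N;S)$ and $b_{k-1}(N;S^*)$ differ by at most $\sum_{i<k-1}\beta_i(N)$, and the proposition follows.
\end{proof}

\section{Main results}\label{sec:main}

We now assemble the tower. The finiteness properties of its limit will come from two known criteria.

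\subsection{Criteria for finiteness}

\begin{theorem}\label{thm:criteria}
Let $\Gamma$ be a profinite group, and let $S$ range over its finite simple modules.
\begin{enumerate}
\item If $\sup_S\dim H^i(\Gamma,S)/\dim S<\infty$ for each $i$, then $\Gamma$ is of type $\FP_\infty$ over $\Zh$.
\item If $\Gamma$ is finitely generated and $\sup_S\dim H^2(\Gamma,S)/\dim S<\infty$, then $\Gamma$ is finitely presented.
\end{enumerate}
\end{theorem}

The first statement is due to Corob Cook and Vannacci \cite[Section 5]{CV}; see also \cite[Theorem 1.1]{CoS}. The second is due to Lubotzky \cite[Theorem 0.3]{Lub}.

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $m=\lfloor(n-1)/2\rfloor$, so that $m\geq2$ and $\cd G\leq m$. Let $G_t$ and $X_t$ be as in Lemma~\ref{lem:skeleta}. We construct acyclic maps $M_{j+1}\to M_j$ of $n$-manifolds, integers $t_0<t_1<\cdots$, and faithful maps $\varphi_j\colon X_{t_j}\to M_j$. Start with $M_0=M$, $t_0=0$ and $\varphi_0$ constant.

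Each $M_j$ carries only countably many cohomology classes with finite local coefficients. By a diagonal enumeration we choose, at step $j$, a class $\alpha_j$ on $M_j$ of degree at least two, in such a way that the pullback of every such class on every stage is eventually chosen. Step $j$ runs as follows.
\begin{enumerate}
\item[(a)] Lemma~\ref{lem:skeleta} gives $\rho\colon X_{t_{j+1}}\to X_{t_j}$ such that $\alpha_j$ vanishes on the universal cover of $X_{t_{j+1}}$.
\item[(b)] Proposition~\ref{prop:kill} gives a small acyclic fibration $E\to M_j$ such that $\alpha_j$ vanishes on a finite cover of $E$, together with a faithful lift of $\varphi_j\rho$ to $E$.
\item[(c)] If $n$ is odd and $\pi_1M$ is finite, then $\pi_1M_j$ is finite, and we replace $E$ by the space $E'$ of Proposition~\ref{prop:dilute}. By part (1) of that proposition, the conclusions of (b) persist.
\item[(d)] Let $M_{j+1}\to E$ be a manifold model. In the situation of (c), choose it by Proposition~\ref{prop:middle}. This map is $m$-connected and $\dim X_{t_{j+1}}\leq m$. So the map $X_{t_{j+1}}\to E$ lifts, up to homotopy, to a faithful map $\varphi_{j+1}$.
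\end{enumerate}

\textbf{(1)} The tower satisfies the hypothesis of Proposition~\ref{prop:limit}. So $\Gamma=\varprojlim\widehat{\pi_1M_j}$ is a Poincar\'e duality group of dimension $n$ with the required surjection and cohomology.

\textbf{(2)} The injections $G_{t_j}\to\widehat{\pi_1M_j}$ commute with the transition maps up to conjugation. Since the transition maps are onto, we can conjugate the injections one after another so that they commute exactly. Their limit is a continuous injection $G\to\Gamma$, whose image is closed by compactness.

\textbf{(3)} Let $n=2k-1$, and let $\pi_1M$ be finite and generated by $d\geq3$ elements. By Proposition~\ref{prop:dilute}, each $\pi_1M_j$ is generated by $d$ elements. Hence so is $\Gamma$.

Choose constants $C_0,\dots,C_{k-1}$ successively so that
\[C_i\geq\beta_i(M)\qquad\text{and}\qquad C_i\geq4+(3^{i+1}+1)\sum_{a<i}C_a.\]
We show by induction on $j$ that $\beta_i(M_j)\leq C_i$ for all $i\leq k-1$. Let $S$ be a simple $\pi_1M_{j+1}$-module. If $S$ is inflated from $\pi_1M_j$, then $b_i(M_{j+1};S)=b_i(M_j;S)\leq C_i$. Otherwise $S^*$ is not inflated either. By Proposition~\ref{prop:dilute}, the space $E$ of step (d) then satisfies
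\[b_i(E;S),\ b_i(E;S^*)\leq3^{i+1}\sum_{a<i}C_a.\]
For $i<k-1$ we have $b_i(M_{j+1};S)=b_i(E;S)$, which gives $\beta_i(M_{j+1})\leq C_i$ in these degrees. Proposition~\ref{prop:middle} then gives $b_{k-1}(M_{j+1};S)\leq C_{k-1}$, completing the induction.

By duality, $\beta_{n-i}(M_j)=\beta_i(M_j)$. Every finite simple $\Gamma$-module $S$ is a $\pi_1M_j$-module for some $j$, and $H^i(\Gamma,S)\cong H_{n-i}(M_j;S)$. So
\[\dim H^i(\Gamma,S)\leq\big(\max_aC_a\big)\dim S\qquad\text{for all }i\text{ and }S.\]
By Theorem~\ref{thm:criteria}, $\Gamma$ is finitely presented and of type $\FP_\infty$ over $\Zh$. As $\cd\Gamma=n$, it is of type $\FP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $n=2m+1$, apply Theorem~\ref{thmB} to $M=S^{2m+1}$. For larger $n$, take the direct product with $\Zh^{\,n-2m-1}$. Finite presentability and type $\FP$ pass to direct products. So does Poincar\'e duality, by the Lyndon--Hochschild--Serre spectral sequence, with dimensions adding.
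\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By Theorem~\ref{thmA}, (1) implies (2) and (3). Conversely, the ambient groups in (2) and (3) are countably based and have finite cohomological dimension. Both properties pass to closed subgroups.
\end{proof}

\section{Examples of Poincar\'e duality groups}\label{sec:ex}

We close with two applications, one to subgroups and one to cohomology.

\subsection{Homology spheres containing Galois groups}

\begin{corollary}
Let $F$ be a totally imaginary number field. Its absolute Galois group embeds in a finitely presented Poincar\'e duality group $\Gamma$ of dimension $5$ that is generated by three elements, is of type $\FP$ over $\Zh$, and has $H^\bullet(\Gamma,\Z/r)\cong H^\bullet(S^5;\Z/r)$ for all $r\geq1$.
\end{corollary}

\begin{proof}
The absolute Galois group is countably based and has cohomological dimension at most two \cite[II.4.4]{Ser}. Apply Theorem~\ref{thmB} to $S^5$, taking $d=3$ in its proof.
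\end{proof}

\subsection{Euler characteristics}
For aspherical manifolds of even dimension $n$, the Hopf--Thurston conjecture predicts that $(-1)^{n/2}\chi\geq0$. No such sign rule holds for profinite groups.

\begin{corollary}
For every even $n\geq6$ and each choice of sign, there is a Poincar\'e duality group $\Gamma$ of dimension $n$ such that
\[\sum_i(-1)^i\dim H^i(U,\F_p)=\pm2\,[\Gamma:U]\]
for all open subgroups $U$ and all primes $p$.
\end{corollary}

\begin{proof}
Carry out the construction of Theorem~\ref{thmB} for $M=S^n$, or for $M$ the connected sum of two copies of $S^1\times S^{n-1}$. By Proposition~\ref{prop:limit} and Shapiro's lemma, $U$ has the cohomology of a cover of degree $[\Gamma:U]$ of some $M_j$. Finally, $\chi(M_j)=\chi(M)=\pm2$.
\end{proof}

\end{document}
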